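\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\let\phi=\varphi
\let\epsilon=\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\dist}{\operatorname{dist}}

\title{\sc On the stability of order-isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For many cones the order of a vector space determines its affine structure. We ask whether it suffices to know the order on a net, and only up to a bounded error, and we settle this question for all complete order unit spaces. Every coarse order-isomorphism is at bounded distance from an affine one if and only if a constant $\kappa$, which measures the linear dependence of the pure states, is positive. The distance is then at most of order $1/\kappa$, and this is sharp. As consequences we obtain discrete versions of the theorems of Alexandrov and Zeeman and of Moln\'ar, and a new proof of the stability of isometries between Banach spaces. We also show that the order on any net determines a unital $C^*$-algebra up to Jordan isomorphism.
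\end{abstract}

\section{Introduction}
How much of the linear structure of a partially ordered vector space can be recovered from its order? The model answer is due to Alexandrov and Ov\v{c}innikova \cite{AO} and Zeeman \cite{Z}: in dimension at least three, the automorphisms of the causal order of Minkowski spacetime are affine. Alexandrov \cite{A} extended this to finite dimensional cones whose extreme rays are all \emph{engaged}, meaning that each is contained in the span of the others. The remaining finite dimensional cones were treated by Artstein-Avidan and Slomka \cite{AAS}.

In infinite dimensions Noll and Sch\"affer \cite{NS} gave a sufficient condition in terms of extreme rays. It was weakened by Lemmens, van Gaans and van Imhoff \cite{LGI}, who asked for a full characterisation. For operator algebras and Jordan algebras there are results of Moln\'ar \cite{M}, Mori \cite{Mo}, van Imhoff and Roelands \cite{IR}, and El Khatiri \cite{EK}. Closest to the present paper is the work of Walsh \cite{W}.\footnote{We quote \cite{W} from memory. None of our proofs depends on it.} He showed that order-isomorphic complete order unit spaces are linearly order-isomorphic, and he used the state space to characterise those on which all order-isomorphisms are affine.

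In all these results the order is known exactly, and on a continuum. It is natural to give up both assumptions. In the causal set approach to spacetime \cite{BLMS} one only has the order on a discrete set; see \cite{Mad} for a recent approximate uniqueness theorem in that setting. For isometries, the effect of a bounded error is the subject of the Hyers--Ulam problem \cite{HU}, which was solved by Gruber \cite{Gr} and Gevirtz \cite{Ge}. The stability theorems for order-isomorphisms that we know of concern convex bodies and convex functions \cite{AM,FS}. In this paper we determine in which complete order unit spaces linearity survives both discretisation and bounded errors.

Let $(X,C,u)$ and $(Y,K,v)$ be order unit spaces and $\epsilon>0$. A set $N\subseteq X$ is an \emph{$\epsilon$-net} if each point of $X$ is within distance $\epsilon$ of a point of $N$, and a \emph{net} if this holds for some $\epsilon$. We call $f\colon N\to Y$ an \emph{$\epsilon$-order-isomorphism from $X$ to $Y$} if $N$ and $f(N)$ are $\epsilon$-nets and, for all $x,x'\in N$,
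\begin{equation}\label{eq,def}
\begin{aligned}
x+\epsilon u\leq x'\ &\Longrightarrow\ f(x)\leq f(x')+\epsilon v,\\
f(x)+\epsilon v\leq f(x')\ &\Longrightarrow\ x\leq x'+\epsilon u.
\end{aligned}
\end{equation}
If this holds for some $\epsilon$, then $f$ is a \emph{coarse order-isomorphism}. Every order-isomorphism between two nets is an example. No continuity, injectivity or growth condition is imposed on $f$.

To state our criterion, let $\Omega$ be the weak* closure of the set of pure states of $X$. Regard $X$ as a subspace of $C(\Omega)$, and let $X^\perp$ be the space of signed Radon measures on $\Omega$ that annihilate $X$. We define
\[
\gamma(U)=\sup\{|\mu|(U)\colon \mu\in X^\perp,\ \|\mu\|\leq 1\}
\quad\text{and}\quad
\kappa(X)=\inf\{\gamma(U)\colon \emptyset\neq U\subseteq\Omega\text{ open}\}.
\]
The elements of $X^\perp$ are the linear relations between the points of $\Omega$. So $\kappa(X)>0$ says that the extreme rays of the \emph{dual} cone are engaged in a uniform way. Our main theorem is the following.

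\begin{theorem}\label{thrm,main}
For a complete order unit space $(X,C,u)$ the following are equivalent.
\begin{enumerate}[(i)]
\item Every coarse order-isomorphism from $X$ to a complete order unit space is at bounded distance from an affine order-isomorphism.
\item Every coarse order-isomorphism $f\colon X\to X$ is at bounded distance from an affine map.
\item $\kappa(X)>0$.
\end{enumerate}
In that case, for each $\epsilon$-order-isomorphism $f\colon N\to Y$, with $Y$ complete, there is a unique linear order-isomorphism $T\colon X\to Y$ such that
\begin{equation}\label{eq,main}
\|T^{-1}(f(x)-f(x'))-(x-x')\|\leq \frac{60\,(1+\|T^{-1}\|)}{\kappa(X)}\,\epsilon\qquad\text{for all }x,x'\in N.
\end{equation}
\end{theorem}

The factor $1/\kappa(X)$ has the right order in every space, see Proposition \ref{prop,converse}. Completeness is no real restriction, as a space is a net in its completion. We stress, however, that our domains are nets in the whole space, whereas \cite{LGI} works with upper sets and needs no order unit.

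A net has no half-lines, and usually no suprema, so the methods of \cite{NS,LGI} are not available. We first recover $\Omega$ from half-spaces, in the spirit of Kaplansky \cite{Kap} and Walsh \cite{W}. The central step is Proposition \ref{prop,circuit}, which linearises $f$ in $L^1(|\mu|)$ for each extreme point $\mu$ of the unit ball of $X^\perp$. It holds in every complete order unit space, and $\kappa(X)$ is only needed to pass from these estimates to a uniform one.

In Section 4 we show that $\kappa=1$ for each unital $C^*$-algebra without non-zero commutative ideals. We also prove that any two unital $C^*$-algebras with order-isomorphic nets are Jordan isomorphic. In Section 5 we show that in finite dimensions $\kappa>0$ is precisely Alexandrov's condition, and that order-isomorphisms between lattices are then exactly affine. We also deduce the theorem of Gruber and Gevirtz. A final example shows that the coarse theory differs from the exact one: both theorems of Walsh fail for coarse order-isomorphisms.

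\section{Preliminaries}
An \emph{order unit space} $(X,C,u)$ is a non-zero real vector space with an Archimedean cone $C$ and an order unit $u$. It carries the norm $\|x\|=\inf\{\lambda\geq0\colon -\lambda u\leq x\leq\lambda u\}$. A \emph{state} is a positive functional $\phi$ with $\phi(u)=1$, and the extreme points of the set of states are the \emph{pure} states. Evaluation on $\Omega=\Omega_X$ identifies $X$, with its norm and order, with a subspace of $C(\Omega)$ in which $u=1$; see \cite{Alf}. We assume throughout that our spaces are complete, so this subspace is closed. We often use that distinct states are linearly independent, and that a bounded linear map which is bounded on a net is zero.

The following property of pure states is classical, cf.\ \cite[Section I.4]{Alf}.

\begin{lemma}\label{lem,pure}
Let $\phi$ be a pure state and $F\subseteq X$ be finite and non-empty. If $\phi(x)<c$ for all $x\in F$, then $F$ has an upper bound $z\in X$ with $\phi(z)<c$.
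\end{lemma}
\begin{proof}
The formula $p(k)=\inf\{\phi(z)\colon z\in X,\ z\geq k\}$ defines a sublinear functional on $C(\Omega)$. Let $k$ be the pointwise maximum of $F$. By the Hahn--Banach theorem there is a linear functional $\rho\leq p$ with $\rho(k)=p(k)$. It is positive and extends $\phi$, so it is a probability measure with barycentre $\phi$. As $\phi$ is extreme, $\rho=\delta_\phi$. Hence $p(k)=k(\phi)<c$.
\end{proof}

We call an extreme point of norm one of the unit ball of $X^\perp$ a \emph{circuit} of $X$. By the Krein--Milman theorem, a continuous function that is annihilated by all circuits lies in $X$. The density statement in the next lemma goes back to de Branges \cite{dB} and Douglas \cite{D}.

\begin{lemma}\label{lem,dense}
If $\mu$ is a circuit, then $X$ is dense in $\{k\in L^1(|\mu|)\colon \int k\,d\mu=0\}$. Moreover, $\Omega$ has a partition into three Borel sets of positive $|\mu|$-measure.
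\end{lemma}
\begin{proof}
By duality it suffices for the first claim to show that each $e\in L^\infty(|\mu|)$ with $e\mu\in X^\perp$ is constant. After subtracting a constant and scaling, we have $\int e\,d|\mu|=0$ and $|e|\leq1$. Then $(1\pm e)\mu$ are elements of $X^\perp$ of norm one with average $\mu$, so $e=0$. The second claim holds because two distinct states are linearly independent, so that the support of $\mu$ has at least three points.
\end{proof}

Let $\Omega_0$ be the complement of the largest open set $U$ with $\gamma(U)=0$. It carries all measures in $X^\perp$. We put
\[
\kappa_0(X)=\inf\{\gamma(U)\colon U\text{ open and }U\cap\Omega_0\neq\emptyset\},
\]
with $\kappa_0(X)=1$ if $\Omega_0=\emptyset$. Thus $\kappa(X)=\kappa_0(X)$ if $\Omega_0=\Omega$, and $\kappa(X)=0$ otherwise. For $k\in C(\Omega_0)$ we have
\begin{equation}\label{eq,kappa}
\kappa_0(X)\max_{\Omega_0}|k|\leq\sup\Big\{\int|k|\,d|\mu|\colon \mu\text{ a circuit of }X\Big\}.
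\end{equation}
Indeed, $\mu\mapsto\int|k|\,d|\mu|$ is a supremum of weak* continuous linear functionals. So the right-hand side does not change if $\mu$ ranges over the whole unit ball of $X^\perp$. Now consider the relatively open sets $\{|k|>r\}$ for $r<\max|k|$.

\section{Stability of order-isomorphisms}
Let $\Gamma\subseteq X\times Y$ be the graph of an $\epsilon$-order-isomorphism. We only use that both projections of $\Gamma$ are $\epsilon$-nets and that \eqref{eq,def} holds. These assumptions are symmetric in $X$ and $Y$. We begin by matching the states of the two spaces.

\begin{proposition}\label{prop,tau}
Let $\mathcal{R}$ be the set of $(\phi,\psi)\in\Omega_X\times\Omega_Y$ for which there are no $(x,y),(x',y')\in\Gamma$ with $\phi(x'-x)>7\epsilon$ and $\psi(y-y')>7\epsilon$. Then $\mathcal{R}$ is the graph of a homeomorphism from $\Omega_X$ onto $\Omega_Y$.
\end{proposition}
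\begin{proof}
Let $\phi$ be a pure state of $X$. For $c\in\R$ put
\[
\Gamma_c^-=\{(x,y)\in\Gamma\colon\phi(x)<c\}\quad\text{and}\quad\Gamma_c^+=\{(x,y)\in\Gamma\colon\phi(x)>c+7\epsilon\}.
\]
We claim that there is a $\psi_c\in\Omega_Y$ such that
\begin{equation}\label{eq,sep}
\psi_c(y)\leq\psi_c(y')+3\epsilon\qquad\text{for all }(x,y)\in\Gamma_c^-\text{ and }(x',y')\in\Gamma_c^+.
\end{equation}
By compactness it is enough to achieve this on finite non-empty sets $F^\pm\subseteq\Gamma_c^\pm$. Lemma \ref{lem,pure} gives an upper bound $z_0$ of the first coordinates of $F^-$ with $\phi(z_0)<c$. Choose $(z,w)\in\Gamma$ with $\|z-z_0-2\epsilon u\|\leq\epsilon$. Then $\phi(z)<c+3\epsilon$. For $(x,y)\in F^-$ we have $x+\epsilon u\leq z$, and hence $y\leq w+\epsilon v$. Dually there is a $(z',w')\in\Gamma$ with $\phi(z')>c+4\epsilon$ and $w'\leq y'+\epsilon v$ for all $(x',y')\in F^+$. Now $z'\not\leq z+\epsilon u$, so $w'+\epsilon v\not\leq w$ by \eqref{eq,def}. Thus some $\psi\in\Omega_Y$ satisfies $\psi(w)<\psi(w')+\epsilon$, and this proves the claim.

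Note that if $\psi\neq\psi'$ in $\Omega_Y$, then by linear independence there are $(x,y)\in\Gamma$ with $\psi(y)$ as small and $\psi'(y)$ as large as we wish. Suppose that $c'>c+7\epsilon$ and $\psi_c\neq\psi_{c'}$. Taking $\psi_c(y)$ small and $\psi_{c'}(y)$ large, we obtain from \eqref{eq,sep} an element of $\Gamma$ that lies neither in $\Gamma_c^+$ nor in $\Gamma_{c'}^-$. This is impossible. So all $\psi_c$ equal a single state $\psi$, and $(\phi,\psi)\in\mathcal{R}$ by \eqref{eq,sep}.

The set $\mathcal{R}$ is closed, so its first projection is all of $\Omega_X$. Suppose that $(\phi,\psi),(\phi,\psi')\in\mathcal{R}$ and $\psi\neq\psi'$. Take $(x_0,y_0),(x_1,y_1)\in\Gamma$ with $\phi(x_1-x_0)>14\epsilon$, and then $(x,y)\in\Gamma$ with $\psi(y_0-y)>7\epsilon$ and $\psi'(y-y_1)>7\epsilon$. It follows that $\phi(x-x_0)\leq7\epsilon$ and $\phi(x_1-x)\leq7\epsilon$, a contradiction. So $\mathcal{R}$ is the graph of a map. By symmetry this map is bijective, and it is a homeomorphism as $\mathcal{R}$ is compact.
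\end{proof}

From now on we identify $\Omega_X$ and $\Omega_Y$, so that $X$ and $Y$ are subspaces of one space $C(\Omega)$. Fix a circuit $\mu$ of $X$. Write $\mu=\sigma m$, where $m=|\mu|$ and $\sigma$ is a Borel function with values $\pm1$, and let $m(k)=\int k\,dm$. Fix also a partition $A_1,A_2,A_3$ as in Lemma \ref{lem,dense}.

Let $\Gamma_\mu$ be the set of all pairs of functions
\[
(k,l)=\sigma\sum_{i=1}^n 1_{E_i}\,(x_i,y_i),
\]
where $E_1,\ldots,E_n$ is a Borel partition of $\Omega$ and $(x_i,y_i)\in\Gamma$. This set has the following properties.
\begin{enumerate}[(P1)]
\item It is closed under \emph{splicing}, that is, under replacing one pair by another on a Borel set.
\item Each simple Borel function is uniformly within $\epsilon$ of the first coordinate of some pair, and of the second coordinate of some pair.
\item If $(k,l),(k',l')\in\Gamma_\mu$ and $t\in\Omega$, then $k'(t)>k(t)+7\epsilon$ implies $l'(t)\geq l(t)-7\epsilon$, and $l'(t)>l(t)+7\epsilon$ implies $k'(t)\geq k(t)-7\epsilon$.
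\end{enumerate}
Here (P2) holds as $X$ and $Y$ contain the constants, and (P3) is Proposition \ref{prop,tau}.

The next lemma says, roughly, that $\Gamma_\mu$ carries the half-space $\{m<0\}$ to a convex set. The difficulty is that Lemma \ref{lem,dense} only provides approximations in $L^1$, while we know nothing about the growth of $f$. It is overcome by the factor $\theta<1$ in the proof.

\begin{lemma}\label{lem,convex}
Let $(k_i,l_i)\in\Gamma_\mu$ satisfy $m(k_i)<-8\epsilon$ for $i=1,\ldots,r$, and let $p=\sum_i\lambda_il_i$ be a convex combination. If $(k,l)\in\Gamma_\mu$ and $l+16\epsilon\leq p$ almost everywhere, then $m(k)\leq7\epsilon$.
\end{lemma}
\begin{proof}
The function $\sigma(k_i-m(k_i))$ has $\mu$-integral zero. By Lemma \ref{lem,dense} there is a $\xi_{i,n}\in X$ within $2^{-n}$ of it in $L^1(m)$. These approximations converge almost everywhere, and $\sup_n|\xi_{i,n}|$ is integrable. Choose $(x_{i,n},y_{i,n})\in\Gamma$ with $\|x_{i,n}-\xi_{i,n}\|\leq\epsilon$. Then $g=\sup_{i,n}|x_{i,n}|$ is integrable. At almost every point we have $\sigma x_{i,n}>k_i+7\epsilon$ for large $n$, and hence $\sigma y_{i,n}\geq l_i-7\epsilon$ by (P3).

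Fix $0<\theta<1$ with $(1-\theta)\|p-7\epsilon\|_\infty<\epsilon$, and choose $(x_n,y_n)\in\Gamma$ with
\[
\Big\|y_n-\theta\sum_i\lambda_iy_{i,n}\Big\|\leq\epsilon.
\]
At almost every point we get, for large $n$,
\[
\sigma y_n\geq\theta(p-7\epsilon)-\epsilon>p-9\epsilon\geq l+7\epsilon.
\]
So $\liminf_n\sigma x_n\geq k-7\epsilon$ almost everywhere.

We now show that the functions $\sigma x_n$ have a common integrable lower bound. Put $L=8\epsilon/(1-\theta)$ and fix $(k^*,l^*)\in\Gamma_\mu$ with $l^*\leq-L-7\epsilon$. At a point where $\sigma y_n>-L$, property (P3) gives $\sigma x_n\geq k^*-7\epsilon$. At a point where $\sigma y_n\leq-L$, take $i$ such that $\sigma y_{i,n}$ is least. There we have
\[
\theta\,\sigma y_{i,n}\leq\sigma y_n+\epsilon\leq\theta\,\sigma y_n-7\epsilon<\theta(\sigma y_n-7\epsilon),
\]
so (P3) gives $\sigma x_n\geq\sigma x_{i,n}-7\epsilon\geq-g-7\epsilon$.

Since $m(\sigma x_n)=\int x_n\,d\mu=0$, Fatou's lemma yields $m(k)-7\epsilon\leq0$.
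\end{proof}

The convex set that arises in this way turns out to be a half-space.

\begin{lemma}\label{lem,half}
There are a state $\nu$ of $L^\infty(m)$ and $c\in\R$ such that for all $(k,l)\in\Gamma_\mu$,
\begin{equation}\label{eq,half}
m(k)<-8\epsilon\ \Longrightarrow\ \nu(l)\leq c,\qquad\text{and}\qquad m(k)>8\epsilon\ \Longrightarrow\ \nu(l)\geq c-16\epsilon.
\end{equation}
Moreover, $\nu(1_E)>0$ whenever $m(E)>0$.
\end{lemma}
\begin{proof}
Let $P$ be the set of elements of $L^\infty(m)$ that lie below a convex combination of functions $l$ with $(k,l)\in\Gamma_\mu$ and $m(k)<-8\epsilon$. It is a non-empty convex lower set. So if $p$ is in the norm closure $\overline{P}$, then $p-\eta\in P$ for all $\eta>0$. By Lemma \ref{lem,convex},
\begin{equation}\label{eq,notP}
l+16\epsilon\notin P\qquad\text{if }(k,l)\in\Gamma_\mu\text{ and }m(k)>8\epsilon.
\end{equation}
Hence $\overline{P}\neq L^\infty(m)$. A functional that is bounded above on a non-empty lower set is positive. Therefore the set $\mathcal{S}$ of states that are bounded above on $P$ is non-empty, and $\overline{P}$ is the intersection of the half-spaces $\{\nu\leq\sup_P\nu\}$ with $\nu\in\mathcal{S}$. The same argument for the circuit $-\mu$, for which $\Gamma_{-\mu}=-\Gamma_\mu$, gives a state $\nu'$ such that $\nu'(l)$ is bounded below on the pairs with $m(k)>8\epsilon$. We will show that each $\nu\in\mathcal{S}$ equals $\nu'$.

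Let $m(E)>0$. By (P1) and (P2) we can make $l$ arbitrarily large off $E$, and at the same time make $k$ so small on $E$ that $m(k)<-8\epsilon$. As $\nu(l)$ stays bounded above, $\nu(1_E)>0$. Likewise $\nu'(1_E)>0$.

Next fix $j\in\{1,2,3\}$ and $(k_\pm,l_\pm)\in\Gamma_\mu$ with $\int_{A_j}(k_+-k_-)\,dm>16\epsilon$. Let $q$ be a simple function that vanishes on $A_j$. For $R>0$ take $(k,l)\in\Gamma_\mu$ with $\|l-Rq\|_\infty\leq\epsilon$, and replace it on $A_j$ by $(k_-,l_-)$, respectively $(k_+,l_+)$. The $m$-integrals of the two new first coordinates differ by more than $16\epsilon$. So the former is less than $-8\epsilon$, or the latter exceeds $8\epsilon$. Both new second coordinates are at a distance from $Rq$ that is bounded independently of $R$. Letting $R\to\infty$ we find that $\nu(q)\leq0$ or $\nu'(q)\geq0$.

It follows that $\nu$ and $\nu'$ are linearly dependent on the simple functions vanishing on $A_j$, say $\nu=\alpha_j\nu'$ there. Evaluating at $1_{A_3}$ gives $\alpha_1=\alpha_2$. Thus $\nu=\alpha_1\nu'$ on all simple functions, and so $\nu=\nu'$.

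We conclude that $\overline{P}=\{\nu\leq c\}$, where $c=\sup_P\nu$, and hence $\{\nu<c\}\subseteq P$. Together with \eqref{eq,notP} this gives \eqref{eq,half}.
\end{proof}

Condition \eqref{eq,half} is an approximate Pexider equation. We solve it by playing the three sets $A_j$ off against each other, as is done for additive utilities in \cite{De}. The use of an invariant mean is borrowed from \cite{Sz}.

\begin{lemma}\label{lem,slope}
There is an $s>0$ such that for all $(k,l),(k',l')\in\Gamma_\mu$,
\[
|\nu(l-l')-s\,m(k-k')|\leq60s\epsilon+48\epsilon.
\]
\end{lemma}
\begin{proof}
For $j=1,2,3$ put
\[
G_j=\{(m(1_{A_j}k),\nu(1_{A_j}l))\colon(k,l)\in\Gamma_\mu\}\subseteq\R^2\quad\text{and}\quad D_j=G_j-G_j.
\]
By (P2) the first coordinates of $G_j$ form an $\epsilon$-net in $\R$, and the second coordinates are unbounded. By (P1), $G_1+G_2+G_3$ is the set of all points $(m(k),\nu(l))$. We claim that for $i\neq j$, $(a,b)\in D_i$ and $(a',b')\in D_j$,
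\begin{equation}\label{eq,compare}
a'>a+18\epsilon\ \Longrightarrow\ b'\geq b-16\epsilon.
\end{equation}
Indeed, write $(a',b')-(a,b)=(q_1,q_2)-(p_1,p_2)$ with both points on the right in $G_i+G_j$. As $q_1-p_1>18\epsilon$, the third set contains a point $(z_1,z_2)$ with $p_1+z_1<-8\epsilon$ and $q_1+z_1>8\epsilon$. Then $p_2+z_2\leq c\leq q_2+z_2+16\epsilon$ by \eqref{eq,half}, which proves the claim.

Fix $j$. For each $r\in\R$ choose a point of $G_j$ whose first coordinate is within $\epsilon$ of $r$, and call its second coordinate $g(r)$. Let $(a,b)\in D_i$ with $i\neq j$. By \eqref{eq,compare} we have, for all $r_0\in\R$,
\begin{equation}\label{eq,incr}
\begin{aligned}
g(r_0+r)-g(r_0)&\geq b-16\epsilon&&\text{if }r>a+20\epsilon,\\
g(r_0+r)-g(r_0)&\leq b+16\epsilon&&\text{if }r<a-20\epsilon.
\end{aligned}
\end{equation}
Since $a$ can be taken arbitrarily large or small, these increments are bounded uniformly in $r_0$, for $r$ in a bounded set. Apply a translation invariant mean on $\ell^\infty(\R)$ in the variable $r_0$. The result is an additive and locally bounded function of $r$, so it has the form $s_jr$. From \eqref{eq,incr} we get $s_j\geq0$ and
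\[
|b-s_ja|\leq20s_j\epsilon+16\epsilon\qquad\text{for all }(a,b)\in D_i\text{ with }i\neq j.
\]
Both coordinates of each $D_i$ are unbounded, so $s_1=s_2=s_3>0$. Adding the estimates for $D_1$, $D_2$ and $D_3$ finishes the proof.
\end{proof}

For each $R>0$ choose $(x,y),(x',y')\in\Gamma$ with $\|y-y'-R\|\leq2\epsilon$, and put $h_R=(x-x')/R\in X$. These functions do not depend on $\mu$, and neither does the constant $B=124\epsilon(1+\|h_{124\epsilon}\|)$.

\begin{proposition}\label{prop,circuit}
For each circuit $\mu$ of $X$ there is an $h_\mu\in L^1(|\mu|)$, with $h_\mu>0$ almost everywhere, such that
\begin{equation}\label{eq,L1}
\int|h_\mu(y-y')-(x-x')|\,d|\mu|\leq60\epsilon(1+\|h_\mu\|_1)\qquad\text{for all }(x,y),(x',y')\in\Gamma.
\end{equation}
Moreover, $h_\mu\mu\in Y^\perp$, and $\|h_\mu-h_R\|_1\leq B/R$ for all $R>0$.
\end{proposition}
\begin{proof}
Put $\rho=\nu/s$, so that $\|\rho\|=1/s$. Let $(x,y),(x',y')\in\Gamma$, and let $e$ be a Borel function with values $\pm1$. By splicing, $e\,(x-x',y-y')$ is the difference of two elements of $\Gamma_\mu$. So Lemma \ref{lem,slope} gives
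\begin{equation}\label{eq,e}
|\rho(e(y-y'))-m(e(x-x'))|\leq60\epsilon(1+\|\rho\|).
\end{equation}
By convexity and continuity this holds for all $e$ in the unit ball of $L^\infty(m)$. For the pairs that define $h_R$ it yields
\[
|\rho(e)-m(eh_R)|\leq62\epsilon(1+\|\rho\|)/R.
\]
Hence $h_R$ converges in $L^1(m)$, as $R\to\infty$, to a density $h_\mu$ of $\rho$. It is strictly positive almost everywhere by Lemma \ref{lem,half}, and \eqref{eq,e} becomes \eqref{eq,L1}. Taking $e=1$ and $R=124\epsilon$ gives $\|\rho\|\leq2\|h_{124\epsilon}\|+1$, so that $\|h_\mu-h_R\|_1\leq B/R$ for all $R$. Finally, $\int(x-x')\,d\mu=0$, so \eqref{eq,L1} shows that $h_\mu\mu$ is bounded on a net in $Y$. Thus it annihilates $Y$.
\end{proof}

It remains to glue the functions $h_\mu$ together.

\begin{theorem}\label{thrm,glue}
If $\kappa_0(X)>0$, then there is a strictly positive $h\in C(\Omega)$ such that $hY=X$ and, for all $(x,y),(x',y')\in\Gamma$,
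\begin{equation}\label{eq,sup}
|h(y-y')-(x-x')|\leq60\epsilon(1+\|h\|)/\kappa_0(X)\qquad\text{on }\Omega_0.
\end{equation}
In particular, $X$ and $Y$ are linearly order-isomorphic.
\end{theorem}
\begin{proof}
For each circuit $\mu$ we have $\int|h_R-h_{R'}|\,d|\mu|\leq B/R+B/R'$. By \eqref{eq,kappa} the functions $h_R$ converge uniformly on $\Omega_0$ to some $h\in C(\Omega_0)$, and $h=h_\mu$ holds $|\mu|$-almost everywhere for every circuit. Now \eqref{eq,sup} follows from \eqref{eq,L1} and \eqref{eq,kappa}. Applying \eqref{eq,kappa} to the negative part of $h$ shows that $h\geq0$. Choosing $x-x'$ close to a large constant in \eqref{eq,sup} shows that $h$ has no zeros. Extend $h$ to a strictly positive continuous function on $\Omega$, taking $h=1$ if $\Omega_0$ is empty.

As $h\mu\in Y^\perp$ for each circuit $\mu$ of $X$, we have $hY\subseteq X$. Conversely, let $\mu'$ be a circuit of $Y$. By Proposition \ref{prop,circuit}, with $X$ and $Y$ interchanged, $\mu'$ has the same null sets as some element of $X^\perp$. So it is carried by $\Omega_0$. Dividing \eqref{eq,sup} by $h$ and integrating, we see that $x\mapsto\int x/h\,d\mu'$ is bounded on a net in $X$, and hence is zero. This shows that $X/h\subseteq Y$.
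\end{proof}

For the converse we produce coarse order-isomorphisms by rounding exact ones on $C(\Omega)$.

\begin{lemma}\label{lem,round}
Let $X,Y\subseteq C(\Omega)$ be closed subspaces containing the constants, and let $g$ be an order-automorphism of $C(\Omega)$ with Lipschitz constant $L\geq1$. Suppose that $\dist(g^{-1}(y),X)<d$ for all $y\in Y$. Then each $f\colon X\to Y$ with $\|f(x)-g(x)\|\leq d$ for all $x\in X$ is an $(L+1)d$-order-isomorphism.
\end{lemma}
\begin{proof}
If $\|x-g^{-1}(y)\|\leq d$, then $\|f(x)-y\|\leq(L+1)d$. Moreover, $x\leq x'$ implies $f(x)\leq f(x')+2d$, and $f(x)+2d\leq f(x')$ implies $g(x)\leq g(x')$, that is, $x\leq x'$.
\end{proof}

\begin{proposition}\label{prop,converse}
If $\kappa(X)=0$, then there is a $3$-order-isomorphism $f\colon X\to X$ that is not at bounded distance from any affine map. If $\kappa(X)>0$, then there is one for which $T$ is the identity and the left-hand side of \eqref{eq,main} takes a value of at least $1/(2\kappa(X))-1$.
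\end{proposition}
\begin{proof}
Consider finitely or infinitely many non-empty open sets $U_n$ and numbers $d_n>0$ with $d_{n+1}\geq2d_n$ and $\sum_nd_n\gamma(U_n)<1$. Choose $e_n\in C(\Omega)$ that vanishes off $U_n$, with $e_n\geq0$ and $\|e_n\|=1$. Put
\[
\theta_n(r)=\max\{0,\,d_n-|r-6d_n|/2\}\quad\text{and}\quad g(k)=k+\sum_ne_n\,(\theta_n\circ k)\quad\text{for }k\in C(\Omega).
\]
The supports $[4d_n,8d_n]$ of the $\theta_n$ have disjoint interiors, and only finitely many terms of the sum are non-zero for each $k$. So $g-\mathrm{id}$ is a contraction with constant $1/2$, and $g$ acts at each point of $\Omega$ by a strictly increasing function. Thus $g$ is an order-automorphism of $C(\Omega)$ with Lipschitz constant $3/2$. By duality,
\[
\dist(g(k)-k,X)\leq\sum_nd_n\gamma(U_n)<1\qquad\text{for all }k\in C(\Omega).
\]
So for $x\in X$ both $g(x)$ and $g^{-1}(x)$ are at distance less than $1$ from $X$. Choose $f(x)\in X$ within distance $1$ of $g(x)$, with $f(x)=x$ if $g(x)=x$. By Lemma \ref{lem,round}, $f$ is a $3$-order-isomorphism, and
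\[
f(ru)=ru\ \text{ for }r\leq0,\qquad\text{while}\qquad\|f(6d_nu)-6d_nu\|\geq d_n-1.
\]
If $\kappa(X)=0$, take $d_n=2^n$ and $\gamma(U_n)<4^{-n}$ for $n\geq1$. Then $f$ is not at bounded distance from an affine map on the line $\R u$. If $\kappa(X)>0$, take a single set with $\gamma(U_1)<2\kappa(X)$, and $d_1=1/(2\kappa(X))$. Then $f$ is at bounded distance from the identity, and the points $6d_1u$ and $0$ give the required value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm,main}]
Assume (iii). Then $\Omega_0=\Omega$ and $\kappa_0(X)=\kappa(X)$. With $h$ as in Theorem \ref{thrm,glue}, the map $Tx=x/h$ is a linear order-isomorphism from $X$ onto $Y$ with $\|T^{-1}\|=\|h\|$. So \eqref{eq,sup} is \eqref{eq,main}, and (i) follows. The map $T$ is unique, since the difference of two such maps is bounded on a net. Clearly (i) implies (ii), and (ii) implies (iii) by Proposition \ref{prop,converse}.
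\end{proof}

\begin{remark}\label{rem,exact}
An exact order-isomorphism $f\colon X\to Y$ is an $\epsilon$-order-isomorphism for all $\epsilon>0$. The relation $\mathcal{R}$ increases with $\epsilon$ and is always the graph of a bijection, so it does not depend on $\epsilon$. Neither does $h_\mu$, as we may take $h_R=(f^{-1}(Rv)-f^{-1}(0))/R$. Letting $\epsilon\to0$ in \eqref{eq,L1} gives $f(x)-f(0)=x/h_\mu$ almost everywhere, for each circuit $\mu$. Hence $f$ is affine as soon as $\Omega_0=\Omega$. This is a criterion of the kind found in \cite{W}, and we do not claim it as new.
\end{remark}

\section{Self-adjoint elements of a $C^*$-algebra}
The self-adjoint part $A_\sa$ of a unital $C^*$-algebra $A$ is a complete order unit space. In this section we compute its constants, which can take only two values.

\begin{proposition}\label{prop,cstar}
For every unital $C^*$-algebra $A$ we have $\kappa_0(A_\sa)=1$. Moreover, $\kappa(A_\sa)=1$ if $A$ has no non-zero commutative closed ideal, and $\kappa(A_\sa)=0$ otherwise.
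\end{proposition}
\begin{proof}
Let $\Pi$ be the family of irreducible representations of $A$ of dimension at least two, and let $\Omega_1\subseteq\Omega$ be the closure of the set of their vector states. Suppose that an open set $U$ meets $\Omega_1$. Then it contains the state of a unit vector $\xi$ in some $\pi\in\Pi$. Take a unit vector $\zeta\perp\xi$. For small $r$ the vectors $\xi\cos r+\zeta\sin r$ give infinitely many distinct pure states in $U$, and these span a space of dimension at most three. A linear relation between them is a non-zero annihilating measure carried by $U$. So $\gamma(U)=1$, and $\Omega_1\subseteq\Omega_0$.

Let $I=\bigcap_{\pi\in\Pi}\ker\pi$. This ideal is commutative, since commutators of its elements vanish in all irreducible representations. It contains each commutative closed ideal, since an irreducible representation that does not vanish on an ideal remains irreducible on it.

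All points of $\Omega_1$ vanish on $I$. Conversely, a pure state that vanishes on the common kernel of a family of representations is a weak* limit of vector states of these representations \cite[Section 3.4]{Dix}. The points of $W=\Omega\setminus\Omega_1$ are limits of characters, hence characters, and so none of them vanishes on $I$. Distinct characters that do not vanish on an ideal differ on it. By the Stone--Weierstrass theorem, $I_\sa=C_0(W)$. Thus $\gamma(W)=0$ and $\Omega_0=\Omega_1$. It follows that $\kappa_0(A_\sa)=1$, and that $\Omega_0=\Omega$ if and only if $I=\{0\}$.
\end{proof}

\begin{theorem}\label{thrm,cstar}
Let $A$ and $A'$ be unital $C^*$-algebras, and let $f\colon N\to A'_\sa$ be an $\epsilon$-order-isomorphism from $A_\sa$ to $A'_\sa$. Then $A$ and $A'$ are Jordan $*$-isomorphic. If $A$ has no non-zero commutative closed ideal, then there are a Jordan $*$-isomorphism $J\colon A\to A'$ and a positive invertible $b\in A'$ such that
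\[
\|b^{-1}(f(x)-f(x'))b^{-1}-J(x-x')\|\leq60(1+\|b^{-2}\|)\epsilon\qquad\text{for all }x,x'\in N.
\]
\end{theorem}
\begin{proof}
By Proposition \ref{prop,cstar} and Theorem \ref{thrm,glue} there is a linear order-isomorphism $T\colon A_\sa\to A'_\sa$. As $T1$ is an order unit, $b=(T1)^{1/2}$ is invertible. The map $J=b^{-1}T(\cdot)b^{-1}$ is a unital linear order-isomorphism. So it is isometric, and by Kadison's theorem \cite{Kad} it extends to a Jordan $*$-isomorphism. Since $\|T^{-1}\|=\|b^{-2}\|$, the last assertion is \eqref{eq,main}.
\end{proof}

In particular, Moln\'ar's theorem \cite{M} on $B(H)_\sa$, for $\dim H\geq2$, is stable with a constant that does not depend on the Hilbert space $H$.

\section{Coarse order-isomorphisms in related problems}
We first return to finite dimensions and then consider approximate isometries. We end with an example that separates the coarse theory from the exact one.

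\begin{proposition}\label{prop,finite}
If $X$ is finite dimensional, then $\kappa_0(X)>0$. Moreover, $\kappa(X)>0$ if and only if every extreme ray of $C$ is engaged.
\end{proposition}
\begin{proof}
Let $t\in\Omega$. Suppose first that $t$ lies in the span of $\Omega\setminus\{t\}$, so that this set contains a basis $t_1,\ldots,t_n$ of $X^*$. There is an $M$ such that each $t'\in\Omega$ near $t$ differs from all $t_i$ and satisfies $t'=\sum c_it_i$ with $\sum|c_i|\leq M$. The measure $\delta_{t'}-\sum c_i\delta_{t_i}$ shows that $\gamma(U)\geq1/(1+M)$ for each open set $U$ containing $t'$.

Otherwise $e=1_{\{t\}}$ lies in $X$. Then $t$ is isolated, $t\notin\Omega_0$, and $e$ spans an extreme ray. As $0\leq x(t)e\leq x$ for $x\in C$, all other extreme rays lie in the kernel of $t$. So the ray through $e$ is not engaged.

By compactness of $\Omega_0$ we get $\kappa_0(X)>0$. If all extreme rays are engaged, then the second case does not occur, and $\kappa(X)>0$. Conversely, suppose that the extreme ray through a vector $e$ is not engaged. Then $C$ is the direct sum of this ray and the cone generated by the others. Cubing the coefficient of $e$ is an order-automorphism of $X$, so $\kappa(X)=0$ by Theorem \ref{thrm,main}.
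\end{proof}

For Minkowski spacetime of dimension $n\geq3$ we have $\kappa=1$, since each non-empty open subset of the sphere $\Omega$ contains more than $n$ points. So \emph{every causal isomorphism between two nets in Minkowski spacetime is at bounded distance from the composition of a Poincar\'e transformation and a dilation}.

One cannot expect more for general nets. If a net contains $0$, and its other points are at distance more than $1$ from the light cone of $0$, then $0$ can be moved without changing the order. For lattices, that is, discrete subgroups of full rank, the error disappears.

\begin{theorem}\label{thrm,lattice}
Let $\Lambda\subseteq X$ and $\Lambda'\subseteq Y$ be lattices in finite dimensional order unit spaces. If every extreme ray of $C$ is engaged, then each order-isomorphism $f\colon\Lambda\to\Lambda'$ is the restriction of an affine order-isomorphism.
\end{theorem}
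\begin{proof}
Let $g$ be an order-automorphism of $\Lambda$ that fixes $0$ and is at bounded distance from the identity. We first show that $g$ is the identity. Each power $g^j$ has the same properties, so \eqref{eq,main} bounds $\|g^j(x)-x\|$ independently of $j$. Hence the orbits of $g$ are finite.

Let $\phi$ be an exposed point of the state space, so there is a $w_0\in C$ at which $\phi$, and no other state, vanishes. By compactness of the state space, for each bounded set $Z$ and $\eta>0$ we have, for all large $\lambda$,
\begin{equation}\label{eq,exposed}
\lambda w_0+z\in C\qquad\text{whenever }z\in Z\text{ and }\phi(z)\geq\eta.
\end{equation}
We claim that $\phi(x)<\phi(x')$ implies $\phi(g(x))\leq\phi(g(x'))$ for $x,x'\in\Lambda$. Let $0<2\eta<\phi(x'-x)$. As $X/\Lambda$ is a compact group, there are arbitrarily large $\lambda$ for which some $w\in\Lambda$ satisfies $\|w-\lambda w_0\|\leq\eta$. Put $z=x+w$ if $w\in C$, and $z=x'+w$ otherwise. For large $\lambda$ we have $z\geq x$ and $z\not\geq x'$ in both cases, where we use \eqref{eq,exposed} in the second. So $g(z)\geq g(x)$ and $g(z)\not\geq g(x')$. As $g(z)-g(x')-\lambda w_0$ stays bounded, \eqref{eq,exposed} gives $\phi(g(x))\leq\phi(g(z))<\phi(g(x'))+\eta$ for large $\lambda$. This proves the claim, which also applies to the powers of $g$.

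Let $O$ be an orbit and $O_0\subseteq O$ be the set where $\phi$ is least. If $O_0\neq O$, then $g^j(O_0)\neq O_0$ for some $j$. As $O$ is finite, $g^j$ then moves one point out of $O_0$ and another point into it, contrary to the claim. So $\phi(g(x))=\phi(x)$ for all $x$. By Straszewicz's theorem the exposed states span $X^*$, and hence $g$ is the identity.

Now let $T$ be the linear map that Theorem \ref{thrm,main} associates with $f$. For $a\in\Lambda'$ the above applies to
\[
g(x)=f^{-1}(f(x)+a)-f^{-1}(f(0)+a).
\]
This shows that $a\mapsto f^{-1}(f(0)+a)$ is additive, and hence so is $f-f(0)$. An additive map at bounded distance from $T$ coincides with $T$.
\end{proof}

Theorem \ref{thrm,main} also contains the solution of the Hyers--Ulam problem. Let $E$ be a real Banach space with $\dim E\geq2$, and give $X=E\oplus\R$ the cone $\{(x,r)\colon\|x\|\leq r\}$ and the order unit $(0,1)$. Then $\Omega$ is the weak* closure of the set of extreme points of the dual unit ball. For linearly independent extreme points $\xi$ and $\zeta$ we have $\delta_\xi+\delta_{-\xi}-\delta_\zeta-\delta_{-\zeta}\in X^\perp$. Hence $\kappa(X)\geq1/4$.

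Suppose that $\Phi$ maps $E$ onto a Banach space $F$, fixes $0$, and changes distances by at most $\epsilon$. Then $f(x,r)=(\Phi(x),r)$ is an $\epsilon$-order-isomorphism. The associated map $T$ fixes $(0,1)$ and preserves the second coordinate, because $f$ does so on the whole line $\R(0,1)$ and on $X$, respectively. So $T=L\oplus\mathrm{id}$ for a linear isometry $L$ of $E$ onto $F$, and \eqref{eq,main} gives $\|\Phi(x)-Lx\|\leq480\epsilon$. This is the theorem of Gruber and Gevirtz \cite{Gr,Ge}; the optimal constant in that case is $2$, see \cite{OS}.

Our last example shows that the hypothesis of Theorem \ref{thrm,glue} cannot be dropped. Let $\Omega=\{0,1,2,\ldots,\infty\}$ be the one-point compactification of the non-negative integers. Let $(p_n)_{n\geq2}$ and $(q_n)_{n\geq2}$ be the probability vectors proportional to $1/n!$ and $(2+(-1)^n)/n!$, respectively. Define $X$ and $Y$ as the kernels in $C(\Omega)$ of
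\[
\mu=\sum_{n\geq2}p_n\delta_n-\tfrac12(\delta_0+\delta_1)\quad\text{and}\quad\mu'=\sum_{n\geq2}q_n\delta_n-\tfrac12(\delta_0+\delta_1).
\]
The measure $\delta_t+r\mu$ is positive only for $r=0$, and likewise for $\mu'$. So the point evaluations are distinct and are exactly the pure states, in both spaces. We have $\Omega_0=\Omega$, so each order-isomorphism from $X$ onto a complete order unit space is affine by Remark \ref{rem,exact}. On the other hand, $\kappa(X)=0$.

For $2\leq n<\infty$ let $G_n$ be the continuous function on $\R$ that is the identity on $[-n,n]$ and has slope $p_n/q_n$ elsewhere. Let $g$ apply $G_n$ in coordinate $n$ and fix the other coordinates. It changes only finitely many values of each bounded function, and it is a Lipschitz order-automorphism of $C(\Omega)$. Moreover,
\[
|\mu'(g(k))-\mu(k)|\leq\sum_{n\geq2}n\,|p_n-q_n|<\infty\qquad\text{for all }k\in C(\Omega).
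\]
So $g(X)$ lies in a bounded neighbourhood of $Y$, and $g^{-1}(Y)$ in one of $X$. By Lemma \ref{lem,round} there is a coarse order-isomorphism from $X$ to $Y$.

Suppose that there were a linear order-isomorphism from $Y$ onto $X$. Its adjoint matches the extreme rays of the dual cones. So it has the form $y\mapsto h\,(y\circ\pi)$, with $h$ continuous and strictly positive and $\pi$ a homeomorphism of $\Omega$. The image of $h\mu$ under $\pi$ is then a non-zero multiple of $\mu'$, so $q_{\pi(n)}/p_n$ has a positive limit. Hence $n!/\pi(n)!$ is bounded above and away from zero, which forces $\pi(n)=n$ for large $n$. But $q_n/p_n$ does not converge. Thus $X$ and $Y$ are coarsely order-isomorphic, although they are not order-isomorphic.

\end{document}
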